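# EXACT LOWER-TAIL ASYMPTOTICS FOR MARKOV CHAINS: THE MAXIMAL RANGE AND UNIFORMITY UP TO THE MEAN

Claude

*Autonomous unpublished manuscript*

Let $\phi_n$ be the average of a function $F$ over the first $n$ steps of a positive Harris recurrent Markov chain, and let $\phi$ be its limit. Under drift and monotonicity conditions, Meyn obtained a Bahadur–Rao formula for $\mathsf P\{\phi_n\le c\}$ at each fixed level $c$ in some interval to the left of $\phi$. Under weaker assumptions, with $I$ denoting the rate function, we prove the following.

1. The large deviation limit extends to the whole lower half-line for almost every initial state. The set of levels at which the Bahadur–Rao formula holds is identified, up to a null set, by a Harnack inequality.

2. Uniformly as $c\uparrow\phi$, and without any second moment, the ratio of $\mathsf P\{\phi_n\le c\}$ to $e^{-nI(c)}$ lies between constant multiples of $(1+nI(c))^{-1-\varepsilon}$ and $1$. The exponents $-1$ and $0$ are optimal.

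3. The Bahadur–Rao formula holds throughout the zone $c\uparrow\phi$, $nI(c)\to\infty$ if and only if $II''/(I')^2$ is bounded near $\phi$.

Near the mean, the monotonicity condition can be replaced by a crude exponential bound, which is also necessary if the conclusions are to survive small perturbations of $F$. For queues we obtain exact asymptotics at all levels between zero and the mean.

**1. Introduction.** Let $\boldsymbol\Phi$ be an aperiodic, positive Harris recurrent Markov chain on a countably generated space $(\mathsf X,\mathcal B)$, with kernel $P$ and invariant law $\pi$. For $F:\mathsf X\to\mathbb R$ with $\pi(|F|)<\infty$, put
$$S_n=\sum_{k=0}^{n-1}F(\Phi(k)),\qquad \phi=\pi(F),\qquad p_n(c,x)=\mathsf P_x\{S_n\le nc\}.$$
For $c<\phi$, $p_n(c,x)$ is the probability that a simulation of length $n$ underestimates $\phi$ by at least $\phi-c$.

The main result of Meyn [17], Theorem 2.2, assumes that
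$$PV\le V-W+b\mathbb I_{C_0},\qquad |F|\le bW,\qquad \{F\le r\}\subset\{V\le r_0\},\tag{1}$$
where $V$ is positive and finite, $W\ge1$, $C_0$ is small and $r>\phi$. For nondegenerate $F$ it gives a large deviation limit at each fixed $c$ in an unspecified interval $(\bar c,\phi)$. For strongly nonlattice $F$ it also gives
$$p_n(c,x)\sim g_c(x)\,n^{-1/2}e^{-nI(c)},\qquad x\in\mathsf X,\tag{2}$$
with $g_c$ positive and bounded.

One would like (2) to hold at every attainable level below $\phi$. One would also like it to remain valid when $c\uparrow\phi$ with $n$, as for a shrinking confidence interval, and to hold without (1). Each of these statements is false in general. We determine when the first two are true, and when the third is true in a form stable under perturbation.

Formula (2) originates with Bahadur and Ranga Rao [1]. Kontoyiannis and Meyn proved it for bounded functions of geometrically ergodic chains [15], and for unbounded functions under conditions of Donsker–Varadhan type [16]. Multiplicative ergodic theorems for unbounded functions are also given in [3] for countable chains, and in [12, 13] under spectral hypotheses. Chi [7] obtained exact asymptotics for renewal reward processes, uniformly near a fixed level. These exact results keep the tilting parameter away from zero. At the logarithmic scale, general bounds appear in [8, 20] and counterexamples for Doeblin chains in [6].

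The closest work on the approach to the mean concerns independent summands. For nonnegative i.i.d. variables, Jain and Pruitt [14] obtained logarithmic asymptotics in general, and exact asymptotics under stochastic compactness; see also [10]. To our knowledge there is no counterpart for general Harris chains. The difficulty is that the spectral gap can close as the tilt tends to zero, while the variance can diverge.

The results are illustrated by the reflected random walk $\Phi(k+1)=[\Phi(k)+D(k+1)]_+$, with i.i.d. increments distributed as $D$.

PROPOSITION 1.1. *Suppose that $\mathsf ED<0$, $\mathsf ED^2<\infty$, $\mathsf P\{D>0\}>0$, and that $D$ is not supported on an arithmetic progression. Let $F(x)=x$.*

(i) *Formula* (2) *holds for every $x\ge0$, locally uniformly in $c\in(0,\phi)$.*

(ii) *Suppose that $\mathsf ED^4<\infty$, or that $\mathsf P\{D>y\}$ is regularly varying with index $-p<-2$. Then* (2) *also holds whenever $c\uparrow\phi$ and $nI(c)\to\infty$. If $2<p<4$, then $I(\phi-\varepsilon)=\varepsilon^{p/(p-2)+o(1)}$.*

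Section 2 states and proves the main result, Theorem 2.2. Its central step is a multiplicative ergodic theorem that is uniform in a complex sector at the origin. Section 3 treats functions without monotonicity, queues and two counterexamples. Section 4 lists remaining questions.

**2. Lower-tail asymptotics.** We use the cohomological forms of the definitions in [17]. The function $F$ is *degenerate* if, for a constant $\beta$ and a measurable $H$,
$$F(\Phi(0))+\beta=H(\Phi(0))-H(\Phi(1))\qquad \mathsf P_\pi\text{-a.s.}\tag{3}$$
It is *strongly nonlattice* if no such relation holds modulo any $d>0$.

Call $A$ an *$F$-small* set if $\pi(A)>0$ and, for some $m\ge1$, $L<\infty$, $\varepsilon_0>0$ and probability measure $\nu$,
$$\mathsf P_x\Big\{\Phi(m)\in\cdot\,,\ \sum_{j<m}|F(\Phi(j))|\le L\Big\}\ge\varepsilon_0\nu(\cdot),\qquad x\in A.\tag{4}$$
Our hypothesis is:

(H) *$F$ is bounded below, and $C=\{F\le r\}$ is $F$-small for some $r>\phi$.*

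PROPOSITION 2.1. *Every $F$ admits an $F$-small set, and* (1) *implies* (H).

PROOF. Let $A$ be small with $\pi(A)>0$. Replacing its minorizing measure $\nu$ by the normalized restriction of $\nu P^j$ to $A$, with $j$ large, we may assume that $P^k(x,\cdot)\ge\varepsilon\nu$ on $A$ and $\nu(A)=1$. Suppose that
$$\mathsf P_x\Big\{\sum_{j<k}|F(\Phi(j))|>L\Big\}\le\varepsilon/4,\qquad x\in A.\tag{5}$$
The $k$-step kernel restricted to the complementary event then dominates $\varepsilon f(x,y)\nu(dy)$, where $0\le f\le1$ and $\int f(x,y)\nu(dy)\ge3/4$. The set $A'=\{y:\int f(x,y)\nu(dx)\ge1/2\}$ has $\nu(A')\ge1/2$, and
$$\int f(x,x')f(x',y)\nu(dx')\ge\tfrac34+\tfrac12-1,\qquad x\in A,\ y\in A'.$$
Hence $A$ is $F$-small, with $m=2k$.

In general, (5) is arranged by passing to the subset of $A$ on which its left side is at most $\varepsilon/8$. For large $L$ this subset has $\nu$-measure at least $1/2$.

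Under (1), the set $A=\{V\le r_0\}$ is small ([18], Chapter 14), and $\mathsf E_x\sum_{j<k}W(\Phi(j))\le r_0+kb$ gives (5). Moreover, $F$ is bounded on $A$ because $W\le V+b$, and $\pi(C)>0$ because $r>\phi$. □

Put $Z_n(z,x)=\mathsf E_xe^{-zS_n}$. Under (H), define for $t\ge0$
$$\Lambda(t)=\lim_n n^{-1}\log\sup_xZ_n(t,x),\qquad I(c)=\sup_{t\ge0}[-tc-\Lambda(t)].\tag{6}$$
The limit exists by submultiplicativity. It is finite and convex, and $\Lambda(t)\ge-t\phi$ by Jensen's inequality. The relevant tilts are those satisfying a Harnack inequality:
$$\mathcal T=\Big\{t>0:\ \sup_{n,x}\frac{\mathsf E_xe^{-tS_n}}{\mathsf E_\pi e^{-tS_n}}<\infty\Big\},\qquad \mathcal J=\{-\Lambda'(t):t\in\mathcal T\}.\tag{7}$$

THEOREM 2.2. *Suppose that* (H) *holds and $F$ is nondegenerate. Then $\mathcal T$ is open and contains an interval $(0,t_1)$, and $\Lambda$ is analytic with $\Lambda''>0$ on $\mathcal T$. The set $\mathcal J$ is open and contains an interval $(c_1,\phi)$. For $t\in\mathcal T$, the limit $h_t=\lim_ne^{-n\Lambda(t)}Z_n(t,\cdot)$ exists and is positive and bounded. For $c=-\Lambda'(t)\in\mathcal J$ put*
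$$\widehat p_n(c,x)=\frac{h_t(x)}{t\sqrt{2\pi n\Lambda''(t)}}\,e^{-nI(c)}.$$

(i) *There is a convex function $I_0:(-\infty,\phi)\to(0,\infty]$, equal to $I$ on $\mathcal J$, with the following property. For $\pi$-a.e. $x$, $n^{-1}\log p_n(c,x)\to-I_0(c)$ for all $c<\phi$, except possibly at the left endpoint of $\{I_0<\infty\}$.*

(ii) *If $F$ is strongly nonlattice, then $p_n(c,x)\sim\widehat p_n(c,x)$ for every $x$, uniformly on compact subsets of $\mathcal J$. Conversely, let $E\subset(-\infty,\phi)$ be a Borel set. Suppose that for each $c\in E$,* (2) *holds for all $x$, with some positive bounded $g_c$ and some exponent $\gamma(c)$ in place of $I(c)$. Then $E\setminus\mathcal J$ is Lebesgue null.*

(iii) *For every $x$, $\varepsilon>0$ and compact $\mathcal K\subset\mathcal J\cup\{\phi\}$, there are $K$ and $n_0$ such that*
$$\frac{K^{-1}}{(1+nI(c))^{1+\varepsilon}}\le e^{nI(c)}p_n(c,x)\le K,\qquad n\ge n_0,\ c\in\mathcal K\setminus\{\phi\}.\tag{8}$$

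(iv) *Fix any $x$. The relation $p_n(c,x)\sim\widehat p_n(c,x)$ holds along every sequence of pairs $(n,c)$ with $c\uparrow\phi$ and $nI(c)\to\infty$ if and only if*
$$\limsup_{c\uparrow\phi}\frac{I(c)I''(c)}{I'(c)^2}<\infty.\tag{9}$$

By (8), the zone in (iv) is exactly the one in which the probability tends to zero as $n\to\infty$. Parts (iii) and (iv) include lattice functions. Condition (9) turns out to be Feller's stochastic compactness condition for the sum of $F-\phi$ over a regeneration cycle. It holds when that sum has finite variance or a regularly varying tail.

COROLLARY 2.3. *In Theorem* 2.2, *$\mathcal T=(0,\infty)$ in each of the following cases:*

(a) *$P^k(x,\cdot\cap C)\le K\pi(\cdot)$ for some $k,K$ and all $x$. This includes irreducible countable chains with $C$ finite.*

(b) *The chain is stochastically monotone, $F$ is nondecreasing, and there is a least state $x_0$ with $\pi\{x_0\}>0$.*

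*Then $\mathcal J=(-\Lambda'(\infty),\phi)$, and $I=\infty$ below $-\Lambda'(\infty)$.*

In the proofs we normalize $\phi=0$, and $F$ is always nondegenerate. The letters $K$ and $\kappa$ denote large and small positive constants that may change from line to line. Sections 2.1–2.4 do not use (H).

2.1. *Cycle operators.* Fix an $F$-small set $A$ as in (4). We use a variant of Nummelin's splitting [21].

Attach an independent fair coin to each time, and cut the trajectory into consecutive *moves*. A move starting at time $k$ is a single step, unless $\Phi(k)\in A$ and coin $k$ shows heads. In that case it lasts $m$ steps. If the sum of $|F|$ over these steps is at most $L$, the move is declared successful with probability $f(\Phi(k),\Phi(k+m))$. Here $f(x,\cdot)$ is the density of $\varepsilon_0\nu$ with respect to the left side of (4).

Successful moves end at *regeneration times*. Let $\tau$ be the first one, and put $\xi=S_\tau$. Without subscripts, $\mathsf P$ and $\mathsf E$ refer to the initial law $\nu$. We record four properties.

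(C1) The state $\Phi(\tau)$ has law $\nu$ and is independent of $(\tau,\Phi(0),\dots,\Phi(\tau-m))$. Also, $|S_l-S_{\tau-m}|\le L$ for $\tau-m\le l\le\tau$.

(C2) A move started in $A$ succeeds with probability $\varepsilon_0/2$. Hence $\tau<\infty$ a.s., and the number $N_A$ of visits to $A$ before $\tau$ has a geometric tail, uniformly in the initial state.

(C3) The measure $\mathsf E\sum_{l<\tau}\delta_{\Phi(l)}$ is invariant and finite on $A$, so it is a multiple of $\pi$. Hence $\mathsf E\tau<\infty$, $\mathsf E|\xi|<\infty$ and $\mathsf E\xi=0$.

(C4) For large $k$, $\mathsf P\{\tau=k+m\}\ge2^{-k-1}\varepsilon_0\nu P^k(A)>0$. By the renewal theorem and the law of large numbers, for every initial law $\mu$ and every $\eta>0$,
$$\liminf_k\mathsf P_\mu\{k\text{ is a regeneration time},\ S_{k-m}+L\le\eta k\}>0.\tag{10}$$

LEMMA 2.4. *If $\xi+\beta\tau+G(\Phi(\tau))=G(\Phi(0))$ $\mathsf P$-a.s. for a constant $\beta$ and a measurable $G$, then* (3) *holds. The same is true modulo $d$.*

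PROOF. The event that the first $k$ coins show tails is independent of $\boldsymbol\Phi$, and on it the construction restarts at time $k$. Hence, for $\nu P^k$-a.e. $x$, the variable $\xi+\beta\tau+G(\Phi(\tau))$ is $\mathsf P_x$-a.s. equal to a constant $H(x)$. Moreover, $S_k+\beta k+H(\Phi(k))=G(\Phi(0))$ a.s. Subtracting consecutive identities gives (3) under the initial law $\nu P^k$. This law converges to $\pi$ in total variation. □

Successive cycle sums need not be independent when $m>1$. We therefore replace the scalar cycle equation of Ney and Nummelin [20] by an operator renewal equation, in the spirit of [22]. Define
$$\Gamma(z,w)g(x)=\mathsf E_x[e^{-z\xi-w\tau}g(\Phi(\tau))],\qquad N(z,w)(x)=\mathsf E_x\sum_{l<\tau}e^{-zS_l-wl}.$$
Decomposition at regeneration times gives
$$\sum_{n\ge0}e^{-wn}Z_n(z,\cdot)=\sum_{j\ge0}\Gamma^jN=N+\Gamma(\mathrm{Id}-\Gamma)^{-1}N,\tag{11}$$
where the last expression applies when the Neumann series converges.

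Call a real pair $(t,w)$, $t>0$, *admissible* for an initial law if $\sum_{l\le\tau}e^{-tS_l-wl}$ has finite mean under that law. Call it *uniformly admissible* if this mean is bounded over all initial states. By (C1), for $g\ge0$,
$$e^{-2tL}\nu(g)\,\Gamma(t,w)1\le\Gamma(t,w)g\le e^{2tL}\nu(g)\,\Gamma(t,w)1.\tag{12}$$

If $(\operatorname{Re}z,\operatorname{Re}w)$ is admissible for $\nu$, then $\Gamma(z,w)$ maps the unit ball of $L^1(\nu)$ into a set dominated by one integrable function. It is thus weakly compact, and its square is compact by the Dunford–Pettis theorem. It is analytic in $(z,w)$ in the interior of this region.

For real arguments its kernel is strictly positive. By Jentzsch's theorem ([23], Sections V.5–V.6), its spectral radius $\rho(t,w)$ is an isolated, algebraically simple eigenvalue, with strictly positive right and left eigenvectors. We also write $\rho(z,w)$ for the local continuation of this eigenvalue, and $\Pi(z,w)$ for its spectral projection.

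2.2. *Multiplicative ergodic theorems.* In Sections 2.2–2.4, $\Lambda(z)$ denotes the root of $\rho(z,\cdot)=1$, and $I(c)=-tc-\Lambda(t)$ for $c=-\Lambda'(t)$. Section 2.5 shows that this agrees with (6) on $\mathcal T$.

PROPOSITION 2.5. *Suppose that all pairs near $(t_0,w_0)$ are admissible for $\nu$ and $\delta_x$, and that $\rho(t_0,w_0)=1$.*

(i) *Near $t_0$ there are analytic functions $\Lambda(z)$ and $h_z(x)$, with $\Lambda(t_0)=w_0$ and $h_{t_0}(x)>0$, such that*
$$|Z_n(z,x)-h_z(x)e^{n\Lambda(z)}|\le Ke^{n(w_0-\kappa)}.$$
*Under uniform admissibility, $h_z$ is bounded and the estimate is uniform in $x$.*

(ii) $\Lambda''(t_0)>0$.

(iii) *If $F$ is strongly nonlattice and $u\neq0$, then $|Z_n(z,x)|\le Ke^{n(w_0-\kappa)}$ for $z$ near $t_0+iu$.*

PROOF. Let $k$ and $\mu$ be right and left eigenvectors of $\Gamma_0=\Gamma(t_0,w_0)$, with $\mu(k)=1$. Suppose that $\mathrm{Id}-\Gamma(t_0+iu,w)$ is singular and $\operatorname{Re}w\ge w_0$. By power compactness it has a null vector $f\ne0$, and $|f|\le e^{w_0-\operatorname{Re}w}\Gamma_0|f|$.

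Applying $\mu$ shows that equality holds. Thus $w=w_0+i\theta$, the function $|f|$ is a multiple of $k$, and $g=f/|f|$ satisfies
$$e^{-iu\xi-i\theta\tau}g(\Phi(\tau))=g(\Phi(0))\quad\text{a.s.}$$
If $u=0$, then $g$ is constant by (C1), and $\theta\in2\pi\mathbb Z$ by (C4). If $u\ne0$, Lemma 2.4 shows that $F$ is not strongly nonlattice.

Since $\partial_w\rho(t_0,w_0)<0$, the equation $\rho=1$ defines an analytic $\Lambda(z)$. For $z$ near $t_0$, the right side of (11) is therefore analytic on $\operatorname{Re}w\ge w_0-\kappa$, apart from a simple pole at $\Lambda(z)$ modulo $2\pi i$. Its residue is
$$h_z=\Gamma R_zN,\qquad R_z=-\Pi/\partial_w\rho,\tag{13}$$
with everything evaluated at $(z,\Lambda(z))$. Cauchy's formula gives (i). It also gives (iii), where there is no pole.

For (ii), let $k_t$ be an analytic family of eigenvectors of $\Gamma(t,\Lambda(t))$. At $t_0$ put $G=-k'/k$ and $\eta=\xi+\Lambda'\tau$. For a function $U$ of one cycle define
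$$\widetilde{\mathsf E}U=\int\mu(dy)\,\mathsf E_y[e^{-t_0\xi-w_0\tau}k(\Phi(\tau))U].$$
Under this probability, $G_0=G(\Phi(0))$ and $G_1=G(\Phi(\tau))$ have the same law.

One differentiation of the eigenvector equation gives $\widetilde{\mathsf E}[\eta+G_1\mid\Phi(0)]=G_0$. By (12), $\widetilde{\mathsf E}[|G_1|\mid\Phi(0)]$ is bounded, so $G_0$ is square integrable. A second differentiation, paired with $\mu$, gives
$$\Lambda''(t_0)\,\widetilde{\mathsf E}\tau=\widetilde{\mathsf E}[\eta^2+2\eta G_1]=\widetilde{\mathsf E}(\eta+G_1-G_0)^2.$$
This is positive by Lemma 2.4. □

To reach the origin we need one-sided control of a cycle. Assume that, for some $r,t_*>0$,
$$\mathsf Ee^{t_*M}<\infty,\qquad M:=L+rm+\max_{0\le l\le\tau-m}(rl-S_l).\tag{14}$$
Call $x$ *good* if $\mathsf E_xe^{t_*M}<\infty$. Since $S_l\ge rl-M$ for $l\le\tau$, all pairs with $0<t<t_*$ and $w>-rt$ are admissible for $\nu$ and for good $x$.

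PROPOSITION 2.6. *Assume* (14), *fix $B>1$, and write $t=\operatorname{Re}z$. On a sector $\{0<t\le t_B,\ |z|\le Bt\}$ the root $\Lambda(z)$ exists, is analytic, and is $o(z)$ as $z\to0$. For good $x$, the function $h_z(x)$ in* (13) *is analytic and tends to $1$ as $z\to0$, and*
$$|Z_n(z,x)-h_z(x)e^{n\Lambda(z)}|\le Ke^{-rnt/2}\tag{15}$$
*for all $n$ and all $z$ in the sector.*

PROOF. *Regularity.* Consider the convex set $\mathcal D=\{0\le t\le t_*/2,\ \operatorname{Re}w\ge-rt/2\}$. Any $s$ within $L$ of $S_{\tau-m}$ satisfies $s\ge r\tau-M$. On $\mathcal D$ we therefore have $|e^{-zs-w\tau}|\le e^{tM}$, and this modulus exceeds $1$ only if $\tau\le2M/r$ and $|s|\le M$. Hence
$$(1+|s|+\tau)^j|e^{-zs-w\tau}|\le(1+|S_{\tau-m}|+L+\tau)^j+Ke^{t_*M},\qquad j=1,2.$$
Similarly, $\sum_{l<\tau}|e^{-zS_l-wl}|\le\tau+Ke^{t_*M}$.

These bounds are independent of $\Phi(\tau)$. By dominated convergence, $\Gamma$ is continuously differentiable on $\mathcal D$ in the operator norm of $L^1(\nu)$, with bounded derivatives. Likewise $N$ is continuous in $L^1(\nu)$, and the functional $g\mapsto\Gamma g(x)$ is norm continuous.

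*The root.* The operator $\Gamma(0,0)$ is the projection $\Pi_0=1\otimes\nu$. Thus $\rho$ is $C^1$ near the origin of $\mathcal D$, with $\partial_z\rho(0,0)=0$ and $\partial_w\rho(0,0)=-\mathsf E\tau$.

For small $z$ in the sector, $w\mapsto w+(\rho(z,w)-1)/\mathsf E\tau$ is consequently a contraction of the disc $|w|\le rt/4$ into itself. Its fixed point $\Lambda(z)$ is analytic and is $o(z)$. Moreover, $|1-\rho(z,w)|\ge\kappa|w-\Lambda(z)|$ near the origin of $\mathcal D$.

The operator $\Gamma(0,w)$ has rank at most one, with trace $\mathsf Ee^{-w\tau}$. By (C4), this differs from $1$ when $\operatorname{Re}w\ge0$ and $w\notin2\pi i\mathbb Z$. By continuity, $\Lambda(z)$ is the only singularity modulo $2\pi i$ in $\operatorname{Re}w\ge-rt/2$, and
$$\|(\mathrm{Id}-\Gamma(z,-rt/2+i\theta))^{-1}\|\le K/(t+|\theta|),\qquad|\theta|\le\pi.$$
The $\theta$-derivative of this inverse has norm at most $K/(t+|\theta|)^2$.

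*The remainder.* Write $(\mathrm{Id}-\Gamma)^{-1}=\sum_ke^{-wk}U_k$, with $U_k=0$ for $k<0$. We claim that
$$\|U_k-e^{k\Lambda(z)}R_z\|\le Ke^{-rtk/2},\qquad k\in\mathbb Z.\tag{16}$$
For $k\ge1/t$, move the contour in Cauchy's formula to $\operatorname{Re}w=-rt/2$ and integrate by parts once. This bounds the left side by $Ke^{-rtk/2}/(kt)$.

For $0\le k<1/t$, (C1) and Jensen's inequality give
$$\|U_k\|\le K\mathsf Ee^{-tS_k}\le K(\mathsf Ee^{-t_*S_k/2})^{2t/t_*}\le K,$$
since by (11) the last expectation grows at most exponentially. For $k<0$, use $|\Lambda(z)|\le rt/4$. This proves (16).

Let $\Gamma_j$ and $N_l$ be the coefficients of $e^{-wj}$ in $\Gamma$ and of $e^{-wl}$ in $N$. Then
$$Z_n(z,x)=N_n(x)+\sum_{j,l}\Gamma_jU_{n-j-l}N_l(x).$$
The bounds of the first step give $|N_n(x)|\le Ke^{-rtn}$, together with
$$\sum_je^{rtj/2}\sup_{\nu(|g|)\le1}|\Gamma_jg(x)|\le K,\qquad\sum_le^{rtl/2}\nu(|N_l|)\le K.$$
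Substituting (16) proves (15). Finally, $R_z\to\Pi_0/\mathsf E\tau$ and $\nu(N(0,0))=\mathsf E\tau$, so $h_z(x)\to1$. □

For small real $t$, the law of large numbers and (15) give $\Lambda(t)\ge0$. We also have, uniformly for small $t>0$,
$$\kappa e^{n\Lambda(t)}\le Z_n(t,x)\le Ke^{n\Lambda(t)},\qquad n\ge1.\tag{17}$$
Only the lower bound for bounded $nt$ is not immediate from (15). It follows from tightness of $S_n/n$.

2.3. *The rate function near the mean.* By Cauchy's estimates, $\Lambda'(0+)=0$. For $\operatorname{Re}\zeta>0$ and small $t$, put
$$\delta_t(\zeta)=\Lambda(t\zeta)-\zeta\Lambda(t),\qquad \iota(t)=t\Lambda'(t)-\Lambda(t)=I(-\Lambda'(t)).$$
Then $\delta_t(1)=0$, $\delta_t'(1)=\iota(t)=o(t)$ and $\delta_t''(1)=t^2\Lambda''(t)$. Since $I'=-t$ and $I''=1/\Lambda''$, condition (9) says that $t^2\Lambda''(t)\ge\kappa\iota(t)$ for small $t$.

PROPOSITION 2.7. *Assume* (14). *As $t\downarrow0$, $\delta_t(\zeta)=O(\iota(t))$, locally uniformly in $\operatorname{Re}\zeta>0$. Condition* (9) *is equivalent to*
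$$\limsup_{a\to\infty}\frac{a^2\,\mathsf P\{\xi>a\}}{\mathsf E[\xi^2;|\xi|\le a]}<\infty.\tag{18}$$
*If it holds, then for each $B$ and all small $t$, $\operatorname{Re}\delta_t(1+iv)\le-\kappa_Bv^2\iota(t)$ for $|v|\le B$.*

PROOF. For a small operator $\Delta$, the eigenvalue of $\Pi_0+\Delta$ near $1$ is
$$1+\nu(\Delta1)+\nu(\Delta^21)-\nu(\Delta1)^2+O(\|\Delta\|^3).\tag{19}$$
Take $z=t\zeta$ and $\Delta=\Gamma(z,\Lambda(z))-\Pi_0$, so that this eigenvalue equals $1$. We have $1+\nu(\Delta1)=\mathsf Ee^{-z\xi-\Lambda(z)\tau}$. Also $\Delta=z\,\partial_z\Gamma(0,0)+o(t)$ in norm.

*Finite variance.* If $\mathsf E\xi^2<\infty$, then $\mathsf E\tau^2<\infty$, because $r\tau\le\xi+M$. Expanding (19) gives $\Lambda(z)=\sigma^2z^2/2+o(t^2)$. With $H(x)=\mathsf E_x\xi$, the coefficient is determined by
$$\sigma^2\mathsf E\tau=\mathsf E[\xi^2+2\xi H(\Phi(\tau))]=\mathsf E\big(\xi+H(\Phi(\tau))-H(\Phi(0))\big)^2.$$
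Lemma 2.4 gives $\sigma^2>0$. Thus $\delta_t(\zeta)/t^2\to\sigma^2(\zeta^2-\zeta)/2$, together with all derivatives. Both (9) and (18) hold, and the remaining assertions follow.

*Infinite variance.* Put $y=t\xi^+$ and $q(t)=\mathsf E\min(1,y^2)$. Since $\xi\ge-M$, we have $t^2=o(q(t))$. By (19), $\mathsf Ee^{-z\xi-\Lambda(z)\tau}=1+O(t^2)$.

Let $\tilde y=t\xi+\Lambda(t)\tau$. Changing $\Lambda(z)$ to $\zeta\Lambda(t)$ in this expectation, and using continuous differentiability on $\mathcal D$, gives
$$(\mathsf E\tau+o(1))\,\delta_t(\zeta)=\mathsf E[e^{-\zeta\tilde y}-1]+O(t^2)=\mathsf E\psi_\zeta(\tilde y)+O(t^2),$$
where $\psi_\zeta(a)=e^{-\zeta a}-1-\zeta(e^{-a}-1)$. The second equality uses the case $\zeta=1$.

We next replace $\tilde y$ by $y$. On $\{\xi\le M\}$ we have $\tau\le2M/r$ and $|y|,|\tilde y|\le2tM$, so this event contributes $O(t^2)$. On $\{\xi>M\}$ we have $\tau\le2\xi/r$, so $\tilde y=y(1+o(1))$ uniformly. Since $|\psi_\zeta(a)|+|a\psi_\zeta'(a)|\le K\min(1,a^2)$ for $a\ge0$, it follows that
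$$\delta_t(\zeta)\,\mathsf E\tau=\mathsf E\psi_\zeta(y)+o(q(t)),\tag{20}$$
locally uniformly in $\zeta$. This relation may be differentiated, by Cauchy's estimates. Up to errors $o(q(t))$, it gives
$$\begin{aligned}\iota(t)\,\mathsf E\tau&=\mathsf E[1-e^{-y}-ye^{-y}],\\ t^2\Lambda''(t)\,\mathsf E\tau&=\mathsf E[y^2e^{-y}],\\ -\operatorname{Re}\delta_t(1+iv)\,\mathsf E\tau&=\mathsf E[e^{-y}(1-\cos vy)].\end{aligned}$$
In particular, $\iota\asymp q$ and $\delta_t=O(\iota(t))$.

Condition (18) says that $\mathsf E[y^2;y\le1]\ge\kappa q(t)$, which implies (9). Conversely, (9) gives $\mathsf E[y^2;y\le a]\ge\kappa q(t)$ for some fixed $a\ge1$ and all small $t$. Apply this at $aBt$, with $B\ge1$. Monotonicity of $q$ yields
$$\mathsf E[y^2;y\le1/B]\ge\kappa_Bq(t).$$
For $B=1$ this is (18). It also proves the last assertion for $v_0\le|v|\le B$, for any fixed $v_0>0$. For small $v$, use $\operatorname{Re}\delta_t(1+iv)=-v^2t^2\Lambda''(t)/2+O(|v|^3\iota(t))$. □

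2.4. *The prefactor.* For $t>0$ let $d\check{\mathsf P}=e^{-tS_n}d\mathsf P_x/Z_n(t,x)$. Put $Y=t(S_n-nc)$ and $\chi(s)=\check{\mathsf E}e^{sY}$. Then
$$p_n(c,x)=e^{tnc}Z_n(t,x)\,\Theta,\qquad\Theta=\check{\mathsf E}[e^Y;Y\le0]\le1.\tag{21}$$

PROPOSITION 2.8. *Let $c=-\Lambda'(t)$. Then $p_n(c,x)\sim\widehat p_n(c,x)$ in each of the following regimes:*

(a) *$n\to\infty$, $t\to t_0$ with $t_0$ as in Proposition* 2.5, *and $F$ is strongly nonlattice;*

(b) *$t\downarrow0$, $n\iota(t)\to\infty$, conditions* (14) *and* (9) *hold, and $x$ is good.*

*In* (a), *without the nonlattice assumption, $p_n(c,x)\ge\kappa n^{-1/2}e^{-nI(c)}$ eventually.*

PROOF. Put $\sigma_n^2=nt^2\Lambda''(t)$, which tends to infinity. We have
$$\chi(iv)=(1+o(1))\frac{h_{t(1-iv)}(x)}{h_t(x)}\exp\{n[\delta_t(1-iv)+iv\delta_t'(1)]\}+o(1/\sigma_n).$$
In (b) this holds on every bounded $v$-interval by (15), because $\sigma_n^2=o(nt)$. In (a) it holds for small $|v|$. On the rest of any bounded interval, $\chi(iv)$ is then exponentially small by Proposition 2.5(iii).

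Taylor's formula, with Propositions 2.5 and 2.7, now gives
$$\chi(iv/\sigma_n)\to e^{-v^2/2},\qquad|\chi(iv)|\le Ke^{-\kappa\sigma_n^2v^2}+o(1/\sigma_n)\quad(|v|\le B).$$
By Fourier inversion, $\sqrt{2\pi}\,\sigma_n\check{\mathsf E}f(Y)\to\int f$ for every continuous integrable $f$ whose Fourier transform is supported in $[-B,B]$.

Selberg's construction [24] gives such functions with $f_-\le\mathbb I_{[-a,0]}\le f_+$ and $\int f_\pm=a\pm2\pi/B$. Integrating them against $e^{-a}da$ gives a minorant and a majorant of $e^y\mathbb I\{y\le0\}$, with integrals $1\pm2\pi/B$. Letting $B\to\infty$ yields $\sqrt{2\pi}\,\sigma_n\Theta\to1$, and (21) proves the asymptotics.

Without the nonlattice assumption, the argument in (a) still applies for small $B$. The minorant $e^{-a}f_-$, with $a>2\pi/B$, gives the last assertion. □

When (9) fails, $Y$ need not be approximately Gaussian. We then use a covariance identity of Stein–Chen type, derived from the logarithmic derivative of $\chi$. Analytic control of such logarithms is also the basis of the central limit theorems in [19].

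PROPOSITION 2.9. *Assume* (14), *and let $x$ be good. For each $\varepsilon>0$, there are $K$ and $n_0$ such that the inequalities in* (8) *hold for $n\ge n_0$ and all $c<0$ sufficiently close to $0$.*

PROOF. The upper bound follows from (17) and (21). For the lower bound, take $\varepsilon<1/2$ and $B=4/\varepsilon$, and let
$$\mathcal R=\{-B\le\operatorname{Re}s\le1-\varepsilon,\ |\operatorname{Im}s|\le2B\}.$$
Choose $t_2$ so small that the preceding estimates, and $|h_z(x)-1|\le1/2$, hold at $z=t(1-s)$ whenever $t\le t_2$ and $s$ is within $\varepsilon/2$ of $\mathcal R$. Let $c=-\Lambda'(t_c)$ with $t_c\le t_2/2$. We may assume that $p_n(c,x)<1/2$.

*Step 1: choice of tilt.* For $t_c<t\le t_2$, Chernoff's inequality and (17) give
$$\check{\mathsf P}\{Y>0\}\le K\exp\Big\{-n\int_{t_c}^t(t-u)\Lambda''(u)\,du\Big\}.$$
At $t=t_2$ this is less than $1/2$ for $n\ge n_0$. By continuity we can choose $t\in(0,t_2)$ with $\check{\mathsf P}\{Y>0\}=1/2$.

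Since $u\iota'(u)=u^2\Lambda''(u)\le K\iota(u)$, we have $\iota(2u)\le K\iota(u)$. If $t>2t_c$, the displayed inequality gives
$$\iota(t/2)-\iota(t_c)=\int_{t_c}^{t/2}u\Lambda''(u)\,du\le K/n.$$
Hence in all cases $n\iota(t)\le KJ$, where $J=J_0+nI(c)$. The constant $J_0\ge3$ will be chosen last, and no other constant depends on it.

*Step 2: the logarithmic derivative.* If $|c|$ is small enough, (15) and (17) give $\chi=e^G+O(e^{-\kappa nt})$ on a neighborhood of $\mathcal R$, where
$$G(s)=\log h_{t(1-s)}(x)+n\Lambda(t(1-s))-stnc-\log Z_n(t,x).$$
On $\mathcal R$ we have $G'=O(1+nt)$ and, by Proposition 2.7, $G''=O(J)$. By Cauchy's estimates, the function $\mathcal E=\chi'-G'\chi$ and its derivative are $O((1+nt)e^{-\kappa nt})$.

Consequently $\bar Y:=\check{\mathsf E}Y=G'(0)+\mathcal E(0)$ and $\check{\mathsf E}Y^2=O((1+nt)^2)$. Put $g(s)=(G'(s)-G'(0))/s$, which is $O(J)$ on $\mathcal R$. For $|v|\le2B$,
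$$\Psi(v):=\frac{\check{\mathsf E}[(Y-\bar Y)e^{ivY}]}{iv}=g(iv)\chi(iv)+\frac{\mathcal E(iv)-\mathcal E(0)\chi(iv)}{iv}=g(iv)\chi(iv)+O(1).$$
For every real $v$, $|\Psi(v)|\le\operatorname{Var}Y=\Psi(0)=O(J)$.

*Step 3: a covariance bound.* Let $T=\log J$ and $\alpha=\varepsilon^2T/4$, so that $\alpha B^2=4T$. Let $f$ be the normal distribution function with mean $-\varepsilon T$ and variance $\alpha$. Under $\check{\mathsf P}$,
$$\operatorname{Cov}(Y,f(Y))=\frac1{2\pi}\int\Psi(v)e^{iv\varepsilon T-\alpha v^2/2}dv=\check{\mathsf E}R(Y+\varepsilon T)+O(1),$$
where
$$R(y)=\frac1{2\pi i}\int_{-2iB}^{2iB}g(s)e^{sy+\alpha s^2/2}ds.$$

For $y\ge\varepsilon T$, shift the contour to $\operatorname{Re}s=-B$. The vertical side contributes $O(Je^{-4T+2T})$. For $y\le0$, shift it to $\operatorname{Re}s=1-\varepsilon$. The vertical side then contributes $O(Je^{(1-\varepsilon)y+\alpha/2})$. In both cases the horizontal sides contribute $O(Je^{-6T})$. For $0<y<\varepsilon T$, use $R=O(J)$. These estimates and Jensen's inequality give
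$$\operatorname{Cov}(Y,f(Y))\le K+KJ^{1+2\varepsilon}\,\check{\mathsf E}[e^{(1-\varepsilon)Y};Y\le0]\le K+KJ^{1+2\varepsilon}\Theta^{1-\varepsilon}.\tag{22}$$

*Step 4: conclusion.* If $\check{\mathsf P}\{-2\varepsilon T<Y\le0\}\ge1/4$, then $\Theta\ge J^{-2\varepsilon}/4$. Otherwise $\check{\mathsf P}\{Y\le-2\varepsilon T\}\ge1/4$. With $Y'$ an independent copy of $Y$, we then have
$$\operatorname{Cov}(Y,f(Y))=\tfrac12\check{\mathsf E}[(Y-Y')(f(Y)-f(Y'))]\ge\tfrac18\cdot2\varepsilon T\,[f(0)-f(-2\varepsilon T)]\ge\varepsilon T/8.$$
For $J_0$ large, (22) forces $\Theta\ge J^{-(1+2\varepsilon)/(1-\varepsilon)}$.

Finally, $tc+\Lambda(t)\ge-I(c)$ by convexity. Thus (17) and (21) give $p_n(c,x)\ge\kappa e^{-nI(c)}\Theta$. Since $\varepsilon$ was arbitrary, the proof is complete. □

2.5. *The Harnack range.* Now assume (H), take $A=C$, and define $\Lambda$ by (6). Let $Q$ and $Q'$ be the kernels of one unsuccessful move and one successful move, respectively, where a move of length $l$ is weighted by $e^{-tS_l-wl}$.

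LEMMA 2.10. *Let $t>0$ and $0\le w\le w_1$. Suppose that $0\le h\le1$, $\nu(h)\ge\beta>0$ and $(Q+Q')h\le h$. Then all pairs within distance $\kappa$ of $(t,w)$ are uniformly admissible. For the given chain and $F$, the radius $\kappa>0$ depends only on $t$, $w_1$ and $\beta$.*

PROOF. On $C$ we have $Q'h\ge\beta':=\frac12\varepsilon_0e^{-tL-w_1m}\beta$ and $Q1\le K$. Off $C$ we have $Q1\le e^{-tr}<1$. The function $g=h+\beta'/(2K)$ therefore satisfies $Qg\le(1-\kappa)g$.

Since $F$ is bounded below, $Q$ is locally Lipschitz in $(t,w)$ for the supremum operator norm. The inequality thus persists at nearby pairs, with a smaller $\kappa$. At those pairs $\sum_jQ^j1$ is bounded. The expectation defining admissibility is at most $1+K\sum_jQ^j1$. □

For fixed $t>0$, write $\mathcal Z_w=\sum_ne^{-wn}Z_n(t,\cdot)$. This function is bounded for $w>\Lambda(t)$ and unbounded for $w<\Lambda(t)$.

PROPOSITION 2.11. *The following are equivalent, and imply $\rho(t,\Lambda(t))=1$:*

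(a) $t\in\mathcal T$;

(b) *$\sup_x\mathcal Z_w(x)/\pi(\mathcal Z_w)$ stays bounded as $w\downarrow\Lambda(t)$;*

(c) *all pairs near $(t,\Lambda(t))$ are uniformly admissible.*

PROOF. Summation shows that (a) implies (b).

Assume (b). The function $h=\mathcal Z_w/\sup\mathcal Z_w$ satisfies $e^{-tF-w}Ph\le h$, and hence $(Q+Q')h\le h$. Also $\pi(h)\ge\kappa$, and
$$\nu(h)\ge e^{-kw-ta}\big(\nu P^kh-\mathsf P\{S_k>a\}\big).$$
Choosing $k$ and then $a$ large bounds $\nu(h)$ below, uniformly as $w\downarrow\Lambda(t)$. Lemma 2.10 gives (c).

Assume (c). For $w$ near $\Lambda(t)$, (11) and (12) show that $\mathcal Z_w$ is bounded if $\rho(t,w)<1$, and infinite if $\rho(t,w)>1$. By continuity, $\rho(t,\Lambda(t))=1$. The uniform form of Proposition 2.5(i) now gives (a). □

2.6. *Proof of Theorem* 2.2. Under (H), $M\le L+rm+(r-\inf F)N_C$. By (C2), $\sup_x\mathsf E_xe^{t_*M}<\infty$ for some $t_*>0$. Thus (14) holds and every state is good.

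Since $\Lambda\ge0$, Proposition 2.11(c) shows that $(0,t_*)\subset\mathcal T$. It also shows that $\mathcal T$ is open. Propositions 2.5 and 2.6 give the remaining opening assertions.

*Parts* (iii) *and* (iv), *and the direct part of* (ii). Proposition 2.8 and compactness give the direct part of (ii). With Proposition 2.5 and (21), they also give (8) on compact subsets of $\mathcal J$. Proposition 2.9 completes (iii).

Sufficiency in (iv) is Proposition 2.8(b). If (9) fails, let $t\downarrow0$ along a sequence with $t^2\Lambda''(t)/\iota(t)\to0$, and put
$$n=\big\lceil(\iota(t)\,t^2\Lambda''(t))^{-1/2}\big\rceil,\qquad c=-\Lambda'(t).$$
Then $nI(c)\to\infty$ and $nt^2\Lambda''(t)\to0$. Hence $e^{nI(c)}\widehat p_n\to\infty$, whereas $e^{nI(c)}p_n\le K$.

*The converse in* (ii). The function $\gamma$ is nonincreasing on $E$, so it has a derivative $-t\le0$ along $E$ at almost every $c\in E$. We claim that, for fixed $x$ and almost every $c\in E$,
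$$\sqrt n\,e^{n\gamma(c)}\mathsf P_x\{S_n\le nc+y\}\to g_c(x)e^{ty},\qquad y\in\mathbb R.\tag{23}$$
By the theorems of Egorov and Lusin, almost all of $E$ is covered by countably many compact sets $E'\subset E$ on which the assumed asymptotics are uniform and $c\mapsto g_c(x)$ is continuous. At a density point $c$ of $E'$, there are $c_n^\pm\in E'$ with $c_n^-\le c+y/n\le c_n^+$ and $n(c_n^\pm-c)\to y$. Monotonicity of $p_n(\cdot,x)$ proves (23).

By Fubini's theorem, for almost every $c\in E$, (23) holds for $\nu$-a.e. $x$. Fix such a $c$, and put $w=-\gamma(c)-tc$. Conditioning at $\tau$ and applying Fatou's lemma gives
$$\Gamma(t,w)g_c(x)\le g_c(x)\qquad\text{for every }x.$$
Iteration yields $\mathsf E[e^{-tS_{\tau_j}-w\tau_j}g_c(\Phi(\tau_j))]\le\nu(g_c)$, where $\tau_j$ is the $j$th regeneration time. Since $S_n/n\to0$ and $\Phi(\tau_j)\sim\nu$, this forces $w\ge0$. Chernoff's inequality gives $\gamma(c)\ge I(c)>0$. It follows that $t>0$ and $w\le\Lambda(t)$.

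The function $h=\Gamma(t,w)g_c$ is positive and bounded, and $h=Qh+Q'g_c\ge(Q+Q')h$. By Lemma 2.10, all pairs near $(t,w)$ are uniformly admissible. Pairing $\Gamma g_c\le g_c$ with the left eigenvector gives $\rho(t,w)\le1$. Hence $\mathcal Z_{w'}$ is bounded for every $w'>w$, so $\Lambda(t)\le w$.

Thus $w=\Lambda(t)$, and $t\in\mathcal T$ by Proposition 2.11. Moreover, $I(c)\le\gamma(c)=-tc-\Lambda(t)$, so $t$ attains the supremum in (6). Therefore $c=-\Lambda'(t)\in\mathcal J$.

*Part* (i). Put
$$a_n(y)=\mathsf P\{n\text{ is a regeneration time},\ S_{n-m}+L\le y\}.$$
By (C1), $a_{n+k}(y+y')\ge a_n(y)a_k(y')$. Let $c_*=\inf\{c:a_n(nc)>0\text{ for some }n\}$. In view of (10), the usual superadditivity argument [2] shows that $I_0(c)=-\lim n^{-1}\log a_n(nc)$ exists for $c\ne c_*$. It is infinite below $c_*$, and finite and convex above. Set $I_0(c_*)=\infty$.

For each $x$ there are $j$ and $K$ such that $p_n(c,x)\ge\kappa a_{n-j}(nc-K)$, by conditioning at $\tau$. This gives the lower bound.

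For the upper bound let $c<0$. On $\{S_n\le nc\}$, some move starts in $C$ before time $n$. If $j$ is the last such starting time, then $S_j\le nc-r(n-j)+K$. Let $E_j$ be the event that a move starts in $C$ at time $j$ and this inequality holds. Such a move succeeds with probability $\varepsilon_0/2$, so
$$\mathsf P(E_j)\le Ka_{j+m}(nc-r(n-j)+K).$$
By (10), $a_k(rk)\ge\kappa$ for $k\ge k_0$. Use supermultiplicativity with $k=n-j+k_0$ and sum over $j$. This gives
$$\mathsf P\{S_n\le nc\}\le Kn\,a_{n+m+k_0}(nc+K),$$
which is the upper bound for the initial law $\nu$.

Finally, for all $k$ and $a$,
$$\mathsf E[\mathbb I\{S_k\le a\}\,p_n(c,\Phi(k))]\le\mathsf P\{S_{n+k}\le nc+a\}.$$
Hence, if $c\ne c_*$ and $\gamma<I_0(c)$, the series $\sum_ne^{n\gamma}p_n(c,x)$ converges for $\nu P^k$-a.e. $x$ and every $k$. It therefore converges for $\pi$-a.e. $x$. Take $c$ and $\gamma$ rational, and use monotonicity in $c$ and continuity of $I_0$ away from $c_*$. Chernoff's inequality gives $I_0\ge I>0$, and (iii) gives $I_0=I$ on $\mathcal J$. □

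PROOF OF COROLLARY 2.3. In case (a), decompose $\mathcal Z_w$ at the first visit to $C$ at a time $j\ge k$. Up to that time, $S_l\ge rl-K$. For $w>\Lambda(t)\ge0$ this gives
$$\mathcal Z_w\le K+K\sum_{j\ge k}e^{-trj}P^j(\mathbb I_C\mathcal Z_w)\le K\pi(\mathcal Z_w),$$
and Proposition 2.11 applies. In case (b), $Z_n(t,x)\le Z_n(t,x_0)\le\mathsf E_\pi e^{-tS_n}/\pi\{x_0\}$. The last assertion follows from (6). □

**3. Applications and counterexamples.**

3.1. *Functions without monotonicity.* Some hypothesis is needed: for $F(x)=-x$ in the $M/M/1$ queue, lower errors are not exponentially rare ([17], Proposition 1.1). The next result shows that, after a local perturbation of $F$, failure of exponential decay is the only obstruction near the mean.

Say that $F$ has *exact lower asymptotics near its mean* if there is an analytic function $\Lambda$ on some $(0,t_1)$, with $\Lambda''>0$, $\Lambda(0+)=0$ and $-\Lambda'(0+)=\phi$, such that the following hold for $\pi$-a.e. $x$:

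- the limit $h_t(x)$ exists in $(0,\infty)$ for $0<t<t_1$;
- the direct part of (ii), and parts (iii) and (iv), of Theorem 2.2 hold with $(0,t_1)$ in place of $\mathcal T$ and with $I(-\Lambda'(t))=t\Lambda'(t)-\Lambda(t)$.

THEOREM 3.1. *Let $F$ be nondegenerate and $\pi$-integrable, and let $A$ be $F$-small. The following are equivalent.*

(a) *For some $\delta>0$, $c>\phi$ and $x\in\mathsf X$, the probability $\mathsf P_x\{\sum_{k<n}(F+\delta\mathbb I_A)(\Phi(k))\le nc\}$ tends to zero exponentially fast.*

(b) *For all sufficiently small $\delta\ge0$, the function $F+\delta\mathbb I_A$ has exact lower asymptotics near its mean.*

PROOF. The mean of $F+\delta\mathbb I_A$ exceeds $\phi$ when $\delta>0$, so (b) implies (a).

Assume (a), with $\phi=0$, and let $\widetilde S_n$ be the partial sums of $F+\delta\mathbb I_A-c$. As in (10), for $k\ge k_0$ the event
$$\{k\text{ is a regeneration time},\ \widetilde S_{k-m}+L+\delta m\le\delta k\}$$
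has $\mathsf P_x$-probability at least $\kappa$. By (C1),
$$\mathsf P\{\widetilde S_l\le-\delta k\}\le K\,\mathsf P_x\{\widetilde S_{k+l}\le0\}\le Ke^{-\kappa(k+l)},\qquad l\ge0,\ k\ge k_0.$$
Summing over $l$ shows that $\widetilde M=\sup_l(-\widetilde S_l)$ has an exponential tail under $\mathsf P$. With $r=c$ we have $M\le\widetilde M+\delta N_A+K$. Hence (14) holds, by (C2).

Conditioning on the first $k$ coins showing tails proves that $\nu P^k$-a.e. state is good. Hence $\pi$-a.e. state is good, and Propositions 2.5–2.9 give the conclusion for $F$.

Centering $F+\delta'\mathbb I_A$ preserves (14), with $r$ replaced by $r-\delta'\pi(A)$, for small $\delta'\ge0$. This function is degenerate for at most one value of $\delta'$, since otherwise $F$ would be degenerate. This proves (b). □

3.2. *Simulation of queues.*

PROOF OF PROPOSITION 1.1. Condition (1) holds by [17], Proposition 3.2.

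Suppose that (3) holds modulo $d$. Add two consecutive instances, and exchange $D(1)$ and $D(2)$ on the event $\{\Phi(0)>|D(1)|+|D(2)|\}$. The exchange fixes $\Phi(2)$ and changes $\Phi(1)$ by $D(2)-D(1)$. Since $\pi$ has unbounded support, $D(2)-D(1)\in d\mathbb Z$ a.s., contrary to assumption. Thus $F$ is strongly nonlattice.

Corollary 2.3(b) applies. Since $\log\mathsf P\{D\le0\}\le\Lambda\le0$, we have $\Lambda'(\infty)=0$. Hence $\mathcal J=(0,\phi)$, which proves (i).

Condition (9) does not depend on the choice of cycles, so we may check it using $A=\{0\}$, $m=1$, $\nu=P(0,\cdot)$ and $\varepsilon_0=1$. The number of visits to a bounded interval during a cycle has a geometric tail, which gives (14). The centered cycle sum $\xi$ is an independent geometric sum of copies of $\mathcal A-\phi\tau_0$. Here $\tau_0$ and $\mathcal A$ are the length and area of an excursion from $0$.

If $\mathsf ED^4<\infty$, then $\tau_0$ and $\sum_{k\le\tau_0}D(k)^+$ have finite fourth moments ([11], Chapters 1 and 3). Their product dominates $\mathcal A$, so $\mathsf E\xi^2<\infty$ and (18) holds.

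In the regularly varying case, [5] (see also [9], Section 1) gives
$$\mathsf P\{\mathcal A>y\}\sim\mathsf E\tau_0\;\mathsf P\big\{D>\sqrt{2|\mathsf ED|\,y}\big\}.$$
We have $\mathcal A/2-\phi N_0\le\mathcal A-\phi\tau_0\le\mathcal A$, where $N_0$ counts the visits of the excursion to $[0,2\phi]$. Potter's bounds [4] then give $\mathsf P\{\xi>y\}\asymp\mathsf P\{\mathcal A>y\}$. For a small fixed $\eta$ and large $y$, it follows that $\mathsf P\{\eta y<\xi\le y\}\ge\mathsf P\{\xi>y\}$. This implies (18).

If $2<p<4$, the proof of Proposition 2.7 gives $\iota(t)\asymp t^2\Lambda''(t)\asymp q(t)=t^{p/2+o(1)}$. Therefore $\phi-c=\int_0^t\Lambda''=t^{p/2-1+o(1)}$, which yields the stated exponent. □

3.3. *Two counterexamples.* Both examples satisfy (1).

EXAMPLE 3.2 (The exponents in (8) are optimal). Let $F(x)=x$, and let the $\Phi(k)$, $k\ge1$, be i.i.d. copies of $U+X$. Here $U$ is uniform on $[0,1]$. Independently, $X=j!$ with probability $q_j=(j!)^{-3/2}$ for $j\ge2$, and $X=0$ otherwise. Fix $0<y<1<\lambda$, and put
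$$b_k=\tfrac12+\sum_{2\le j<k}q_j\,j!,\qquad n=\lfloor\lambda/q_k\rfloor,\qquad c=b_k+y\,k!/n.$$
Then $c\to\phi$ from below as $k\to\infty$.

The variable $U+X\mathbb I\{X<k!\}$ has mean $b_k$, is bounded by $o(k!)$, and has variance $o(q_k(k!)^2)$. Also $\sum_{j>k}q_j=o(q_k)$. Hence
$$n\log\mathsf Ee^{-s(U+X-b_k)/k!}\to\lambda(e^{-s}-1),\qquad s>0,$$
and $(S_n-nb_k)/k!$ converges in law to a Poisson variable with mean $\lambda$. Convergence of convex functions gives convergence of their Legendre transforms at $y$. Thus
$$p_n(c,x)\to e^{-\lambda},\qquad nI(c)\to\lambda-y-y\log(\lambda/y),\qquad e^{nI(c)}p_n(c,x)\to\Big(\frac{y}{e\lambda}\Big)^{y}.$$
Letting $\lambda\to\infty$ slowly gives $c\uparrow\phi$ and $nI(c)\to\infty$, with
$$p_n(c,x)\asymp(nI(c))^{-y}e^{-nI(c)}.$$
Every exponent $y\in(0,1)$ therefore occurs, for a single law with a bounded density.

EXAMPLE 3.3 (The range can be short, and exceptional states occur). Let $\mathsf X$ be the disjoint union of $[0,1]$ and $\{e_1,e_2,\dots\}$. From $e_j$ the chain moves to $e_{j+1}$ with probability $\theta\in(0,1)$. In every other case the next state is uniform on $[0,1]$. Put $F(x)=x$ on $[0,1]$. Put $F(e_j)=0$ if $(2k)!\le j<(2k+1)!$ for some $k\ge1$, and $F(e_j)=1$ otherwise.

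This is a bounded function of a Doeblin chain, and $I_0$ is the Cramér rate function of the uniform law. Let $0<c<1/2$. Along $n=(2k+1)!$ we eventually have $p_n(c,e_1)\ge\theta^n$. Along $n=(2k)!$, the sum $S_n$ dominates a sum of $n$ independent uniform variables minus $o(n)$, so $p_n(c,e_1)\le e^{-nI_0(c)+o(n)}$.

Hence $n^{-1}\log p_n(c,e_1)$ has no limit whenever $I_0(c)>\log(1/\theta)$. The null set in Theorem 2.2(i) cannot be removed, and $\mathcal J$ shrinks toward $\phi=1/2$ as $\theta\uparrow1$.

**4. Conclusions.** Under (H), the range of the exact formula is determined by the Harnack inequality (7), and its validity up to the mean is determined by (9). When (9) fails, Chernoff's bound remains correct up to a power of $nI(c)$. These statements also apply to the controlled estimators of [17], Section 3, whenever the function governing the relevant tail satisfies (H).

Three questions remain. We do not know whether $\varepsilon$ can be taken to be zero in (8), or whether the Lebesgue null set in Theorem 2.2(ii) can be nonempty. We also have no exact replacement for $\widehat p_n$ when (9) fails.
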